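\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\sphere}{\mathbb S^2}

\title{Extending h-convex drawings into arrangements of pseudocircles without sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arroyo, Richter, and Sunohara proved that three conditions on a drawing of $K_n$ in the sphere are equivalent: being pseudospherical, being weakly pseudospherical, and being h-convex. To extend an edge of an h-convex drawing to a pseudocircle, they draw an approximation and sweep it until it crosses all the earlier pseudocircles. Justifying the sweep takes a theory of spirals in arrangements of curves.

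We give a short, self-contained proof of their theorem in which no curve is ever moved. Each edge is closed up along the convex hull of the larger of its two sides, and the edges are treated in increasing order of the size of that side. A count of vertices then forces every two of the curves to meet.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Harary--Hill Conjecture, a proof of which was announced in 2026 \cite{openai} (see \cite{salazar} for an exposition), gives the crossing number of $K_n$ as
\[
\frac14\left\lfloor \frac n2\right\rfloor \left\lfloor \frac{n-1}2\right\rfloor \left\lfloor \frac{n-2}2\right\rfloor \left\lfloor \frac{n-3}2\right\rfloor .
\]
Many drawings attaining this value are \emph{spherical}: their vertices are in general position on the unit sphere $\sphere$ and their edges are shortest arcs. Every edge of such a drawing lies on a great circle, just as every edge of a rectilinear drawing lies on a line.

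Replacing lines by pseudolines gives the pseudolinear drawings. For $K_n$, these have been characterized by Aichholzer et al.\ \cite{ahpsv} and by Arroyo et al.\ \cite{amrs}; see also Schaefer \cite{schaefer}. In the language of \cite{amrs}, they are the f-convex drawings, which form the smallest class in the hierarchy of f-convex, h-convex, and convex drawings developed in \cite{convex}. The middle class, whose definition we recall in Section~\ref{sec:hcxPs}, is the subject of this article.

Replacing great circles by pseudocircles leads to the following definition of Arroyo, Richter, and Sunohara \cite{ars}. (Salazar \cite{salazar} traces the idea to a 2013 posting of Kyn\v cl.) A drawing in the sphere is \emph{pseudospherical} if each edge $e$ can be assigned a simple closed curve $\gamma_e\supseteq e$ so that, for all distinct edges $e$ and $f$:
\begin{enumerate}[leftmargin=60pt,itemsep=0pt]
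\item[\textbf{(PS1)}] the ends of $e$ are the only vertices on $\gamma_e$;
\item[\textbf{(PS2)}] $\gamma_e$ and $\gamma_f$ have exactly two common points, both crossings; and
\item[\textbf{(PS3)}] $e$ and $\gamma_f$ have at most one common point.
\end{enumerate}
The drawing is \emph{weakly pseudospherical} if there are curves satisfying (PS1), (PS3), and
\begin{enumerate}[leftmargin=60pt,itemsep=0pt]
\item[\textbf{(PS2w)}] $\gamma_e$ and $\gamma_f$ have at most two common points, all crossings.
\end{enumerate}
Our purpose is to give a simpler proof of the main theorem of \cite{ars}.

\begin{theorem}[Arroyo, Richter, and Sunohara]\label{th:main}
The following conditions on a drawing $D$ of $K_n$ are equivalent:
\begin{enumerate}[leftmargin=60pt,itemsep=0pt,label={\bf(\ref*{th:main}.\arabic*)},ref=(1.1.\arabic*)]
\item\label{it:ps} $D$ is pseudospherical;
\item\label{it:wps} $D$ is weakly pseudospherical; and
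\item\label{it:hc} $D$ is h-convex.
\end{enumerate}
\end{theorem}

Plainly \ref{it:ps} implies \ref{it:wps}, and the step from \ref{it:wps} to \ref{it:hc} is short. The substance lies in \ref{it:hc}${}\Rightarrow{}$\ref{it:ps}, for which the only earlier proof we know is that of \cite{ars}. It finds the curves one at a time. The next edge splits the remaining vertices into two sides, each with a convex hull. A curve following the boundary of either hull crosses each earlier curve at most twice, but it may miss some of them. This is repaired by sweeping one of the two candidates towards the other, in the spirit of Snoeyink and Hershberger \cite{sweeping}. The repair uses a transversal theorem, which in turn rests on a characterization of arrangements of pseudocircles by forbidden spirals. It also uses provisional curves for edges not yet treated, and it leaves the f-convex drawings to be handled by the main theorem of \cite{amrs}.

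We show that no repair is needed if one obeys the following rule.
\begin{quote}
\emph{Always follow the hull of the larger side, and treat the edges in increasing order of the size of that side.}
\end{quote}
An earlier curve then has too few vertices on either side to miss the current hull. This count, Claim~\ref{cl:count} in Section~\ref{sec:proof}, takes the place of the sweep, the spirals, and the provisional curves. The f-convex drawings need no separate treatment.

The rule and the count are what is new here. The hulls, and the curves that follow them, come from \cite[Sections 5 and 6]{ars}, which builds on the f-convex case in \cite[Section 3]{amrs}. Such curves are also used by Aichholzer, Orthaber, and Vogtenhuber \cite{aov}. Our Lemmas~\ref{lm:hull} and~\ref{lm:connected} are versions of facts in \cite{ars}, and we include short proofs of both. No result about convex drawings or about arrangements is assumed.

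Section~\ref{sec:hcxPs} has the definitions and the implication \ref{it:wps}${}\Rightarrow{}$\ref{it:hc}. Hulls are treated in Section~\ref{sec:hulls}, and the curves are constructed in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} closes with an example and some remarks.

\section{h-Convex and pseudospherical drawings}\label{sec:hcxPs}

In this section we fix terminology and prove \ref{it:wps}${}\Rightarrow{}$\ref{it:hc}.

The sphere is oriented, and we identify vertices and edges with the points and closed arcs that represent them. For a subgraph $T$, we write $D[T]$ for its drawing. For a set $S$ of vertices, $D[S]$ is the drawing of the complete subgraph on $S$. A drawing is \emph{good} if any two edges share at most one point, which is a common end or a crossing. Several edges may cross at one point.

The curves under consideration always form a finite plane graph, so they may be taken to be piecewise linear. We use only standard plane topology: the Jordan--Schoenflies Theorem, the fact that every face of a 2-connected plane graph is bounded by a cycle, and the fact that, up to homeomorphism of the sphere, the only good drawing of $K_4$ with a crossing is a square with its two diagonals.

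\begin{definition}[\cite{convex,ars}]\label{df:hconvex}
A good drawing $D$ of $K_n$ is \emph{h-convex} if, for every 3-cycle $T$, one of the two closed discs bounded by $D[T]$ can be chosen as $\Delta_T$ so that:
\begin{enumerate}[leftmargin=60pt,itemsep=0pt]
\item[\textbf{(H1)}] if vertices $x$ and $y$ are in $\Delta_T$, then $xy\subseteq\Delta_T$; and
\item[\textbf{(H2)}] if $T'$ is a 3-cycle with $D[T']\subseteq\Delta_T$, then $\Delta_{T'}\subseteq\Delta_T$.
\end{enumerate}
We call the chosen discs \emph{triangles}.
\end{definition}

A \emph{separator} for an edge $f$ is a simple closed curve $\gamma\supseteq f$ such that the ends of $f$ are the only vertices on $\gamma$, and every other edge meets $\gamma$ in at most one point, which is a crossing or an end of $f$. (This is called a witness in \cite{aov}.) An edge that crosses a separator does so only once, so its ends are in different open sides. This gives the following.

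\begin{observation}\label{obs:side}
If both ends of an edge are in a closed side $H$ of a separator $\gamma$, then the edge does not cross $\gamma$ and is contained in $H$.
\end{observation}

In the next proof, the choice of the discs and the verification of (H1) follow \cite[Section 4]{ars}. The argument given there for (H2) invokes (PS2); ours needs only (PS2w).

\begin{proof}[Proof of \ref{it:wps}${}\Rightarrow{}$\ref{it:hc}]
By (PS1), (PS2w), and (PS3), each $\gamma_f$ is a separator for $f$. In particular, $D$ is good.

Let $T=abc$ be a 3-cycle. For each edge $f$ of $T$, the open arc $\gamma_f\setminus f$ misses $D[T]$. The curves of two edges of $T$ cross at their common vertex, so all three open arcs lie in the same open side of $D[T]$. Let $\Delta_T$ be the closure of the other side. Then, for each edge $f$ of $T$,
\begin{equation}\label{eq:triangle}
\gamma_f\cap\Delta_T=f,\quad\text{and hence $\Delta_T$ lies in a closed side of $\gamma_f$.}
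\end{equation}

For (H1), let $xy$ be an edge not in $T$ with both ends in $\Delta_T$. By \eqref{eq:triangle} and Observation~\ref{obs:side}, it crosses no edge of $T$. One of its ends is interior to $\Delta_T$, so $xy\subseteq\Delta_T$.

For (H2), suppose $D[T']\subseteq\Delta_T$ and $T'\ne T$. Then $T'$ has an edge $xy$ with $x$ interior to $\Delta_T$. By (H1), the edges $xa,xb,xc$ cut $\Delta_T$ into three discs. These are $\Delta_{xab}$, $\Delta_{xbc}$, and $\Delta_{xca}$, because $\gamma_f\setminus f$ is outside $\Delta_T$ for each edge $f$ of $T$.

Suppose $\gamma_{xy}\subseteq\Delta_T$. The open arc $\gamma_{xy}\setminus xy$ misses $xa$, $xb$, and $xc$, so it lies in one of the three discs, say $\Delta_{xab}$. Its ends are in $\Delta_{xab}$ too, so (H1) gives $\gamma_{xy}\subseteq\Delta_{xab}$. By \eqref{eq:triangle}, $\gamma_{xy}$ crosses neither $\gamma_{xa}$ nor $\gamma_{xb}$. But it differs from at least one of these and crosses that one at $x$, a contradiction.

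Thus $\gamma_{xy}$ has a point outside $\Delta_T$. This point is not in $xy$, so by \eqref{eq:triangle} it is not in $\Delta_{T'}$. Since $\sphere\setminus\Delta_T$ is connected and misses $D[T']$, it misses $\Delta_{T'}$.
\end{proof}

\section{Hulls in h-convex drawings}\label{sec:hulls}

From now on, $D$ is an h-convex drawing of $K_n$ with a fixed choice of triangles. We begin with two facts about four vertices.

\begin{observation}\label{obs:four}\leavevmode
\begin{enumerate}[label={\rm(\alph*)},ref=(\alph*),itemsep=0pt]
\item\label{it:split} If a vertex $x$ is interior to $\Delta_{abc}$, then $xa,xb,xc$ cut $\Delta_{abc}$ into $\Delta_{xab}$, $\Delta_{xbc}$, and $\Delta_{xca}$.
\item\label{it:square} If $ac$ crosses $bd$, then, up to homeomorphism, $D[\{a,b,c,d\}]$ is a square $abcd$ with its diagonals, and its four triangles are the four half-squares cut off by the diagonals.
\end{enumerate}
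\end{observation}

\begin{proof}
Part \ref{it:split} is immediate from (H1) and (H2). In \ref{it:square}, the side of each 3-cycle that contains the fourth vertex violates (H1).
\end{proof}

\begin{notation}\label{nt:hull}
Let $e=uv$ be a directed edge. A vertex $x\notin\{u,v\}$ belongs to $L_e$ or to $R_e$ according as $\Delta_{uvx}$ is on the left or on the right of $e$. Reversing $e$ interchanges these two sets. Put $S_e=L_e\cup\{u,v\}$.

By Observation~\ref{obs:four}\ref{it:square}, an edge that crosses $e$ has one end in $L_e$ and the other in $R_e$. So $e$ is uncrossed in $D[S_e]$, and a single face $F_e$ of $D[S_e]$ runs along the right side of $e$. The \emph{hull} of $e$ is $X_e=\sphere\setminus F_e$. Note that $D[S_e]\subseteq X_e$.
\end{notation}

The next lemma contains what we need to know about hulls. We draw two consequences from it before giving its proof.

\begin{lemma}\label{lm:hull}
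Let $e=uv$ be a directed edge with $L_e\ne\varnothing$.
\begin{enumerate}[label={\rm(\roman*)},ref=(\roman*),itemsep=0pt]
\item\label{it:inside} Every triangle with its corners in $S_e$ is contained in $X_e$.
\item\label{it:disc} The hull $X_e$ is a closed disc bounded by a cycle $C_e$ of $K_n$ through $e$, and it is a union of triangles with their corners on $C_e$.
\item\label{it:spoke} If $r\in R_e$, then $ur\setminus\{u\}$ and $vr\setminus\{v\}$ are contained in $F_e$. In particular, the vertices in $X_e$ are precisely those of $S_e$.
\item\label{it:outside} If $r,s\in R_e$, then $rs\subseteq F_e$.
\end{enumerate}
\end{lemma}

The first consequence will bound the number of crossings between two of our curves.

\begin{lemma}\label{lm:connected}
Let $e$ be a directed edge with $L_e\ne\varnothing$, and let $\delta$ be either an edge or a separator for an edge. Then $\delta\cap X_e$ is connected or empty.
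\end{lemma}

\begin{proof}
Every edge is either contained in $\delta$ or meets $\delta$ in at most one point, which is a vertex or a crossing. Suppose $\lambda_1$ and $\lambda_2$ are distinct components of $\delta\cap X_e$.

If $\lambda_i$ contains a vertex, put $A_i=\lambda_i$. Otherwise, $\delta$ crosses $C_e$ at every point of $\lambda_i\cap C_e$. So $\lambda_i$ is an arc across the disc $X_e$, and its ends are interior points of two different edges of $C_e$. Each of the two components of $X_e\setminus\lambda_i$ therefore contains a vertex. Let $A_i$ be the union of $\lambda_i$ and the component that does not contain $\lambda_{3-i}$.

The sets $A_1$ and $A_2$ are disjoint, each $A_i$ contains a vertex $a_i$, and every arc in $X_e$ from $A_1$ to $A_2$ meets both $\lambda_1$ and $\lambda_2$. By Lemma~\ref{lm:hull}\ref{it:spoke}, $a_1,a_2\in S_e$, so the edge $a_1a_2$ is such an arc. It meets $\delta$ twice, and so it is contained in $\delta$. But then it joins $\lambda_1$ to $\lambda_2$ within $\delta\cap X_e$, a contradiction.
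\end{proof}

Call a separator for $f$ \emph{faithful} if, when it is directed along with $f$, the vertices in its open left and right sides are those of $L_f$ and $R_f$, respectively. This does not depend on the direction given to $f$.

\begin{lemma}\label{lm:convexSide}
A closed side $H$ of a faithful separator contains every triangle whose corners are in $H$.
\end{lemma}

\begin{proof}
Let $f$ be the edge of the separator, directed so that $H$ is on its left. The vertices in $H$ are those of $S_f$, and we may assume $L_f\ne\varnothing$. By Observation~\ref{obs:side}, $D[S_f]\subseteq H$. Thus the connected set $\sphere\setminus H$, which runs along the right side of $f$, is contained in $F_f$. That is, $X_f\subseteq H$, and Lemma~\ref{lm:hull}\ref{it:inside} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:hull}]
We drop the subscript $e$.

\ref{it:inside} A triangle with corners in $S$ either contains the face $F$ or is disjoint from it. Suppose some such triangle $\Delta_T$ contains $F$, and choose it with as many of $u,v$ as possible among its corners. Both $u$ and $v$ are in the closure of $F$, and hence in $\Delta_T$. Suppose $u$, say, is not a corner. By Observation~\ref{obs:four}\ref{it:split}, edges of $D[S]$ cut $\Delta_T$ into three triangles with corner $u$. One of them contains $F$, and hence $v$. If $v$ is a corner of $\Delta_T$, then it is a corner of this smaller triangle. This contradicts the choice of $T$. So $T=uva$ for some $a\in L$. But $\Delta_{uva}$ is on the left of $e$, while $F$ is on the right.

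\ref{it:disc} Making the crossings of $D[S]$ into vertices gives a 2-connected plane graph, so $F$ is bounded by a cycle of that graph. By Observation~\ref{obs:four}\ref{it:square}, each crossing of $D[S]$ is interior to a union of two triangles with corners in $S$. By \ref{it:inside}, it is not on the boundary of $F$. Hence this boundary is a cycle $C$ of $K_n$ through $e$, and $X$ is a closed disc bounded by $C$. The edges from $u$ to the other vertices of $C$ lie in $X$ and do not cross one another. They cut $X$ into discs bounded by 3-cycles, and by \ref{it:inside} these discs are triangles.

\ref{it:spoke} Let $z$ be the neighbour of $u$ in $C$ other than $v$. By \ref{it:inside},
\begin{equation}\label{eq:corner}
\text{$X$ and $\Delta_{uvz}$ coincide in a neighbourhood of $u$.}
\end{equation}
Suppose $ur$ leaves $u$ into $\Delta_{uvz}$. If $r\in\Delta_{uvz}$, then $\Delta_{uvr}\subseteq\Delta_{uvz}$. If not, then $ur$ crosses $vz$, and $e$ is a side of the square in Observation~\ref{obs:four}\ref{it:square}. In both cases, $\Delta_{uvr}$ and $\Delta_{uvz}$ are on the same side of $e$. This is impossible, as $r\in R$ and $z\in L$.

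So $ur$ leaves $u$ into $F$. If it later crossed an edge $ab$ of $D[S]$, then, by Observation~\ref{obs:four}\ref{it:square}, it would leave $u$ into $\Delta_{uab}$, which is contained in $X$. Hence $ur\setminus\{u\}\subseteq F$. The same argument applies to $vr$.

\ref{it:outside} As $r\in F$, it suffices to show that $rs$ crosses no edge of $D[S]$. It does not cross $e$, since both its ends are in $R$. Parts \ref{it:inside} and \ref{it:spoke}, applied to the reverse of $e$, show that $\Delta_{urs}$ contains no vertex of $L$ and that $rs$ crosses no edge from $\{u,v\}$ to $L$. Finally, suppose $rs$ crosses $ab$, where $a,b\in L$. By \ref{it:spoke}, $ab$ crosses neither $ur$ nor $us$. So it crosses the boundary of $\Delta_{urs}$ exactly once, and one of $a,b$ is in $\Delta_{urs}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to extend the edges of the h-convex drawing $D$ to curves satisfying (PS1)--(PS3).

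\begin{proof}[Proof of \ref{it:hc}${}\Rightarrow{}$\ref{it:ps}]
We may assume $n\ge3$. Direct every edge $e$ so that $|L_e|\ge|R_e|$; in particular, $L_e\ne\varnothing$. List the edges in non-decreasing order of $|L_e|$. In this order, we construct for each edge $e$ a faithful separator $\gamma_e$ that meets each earlier curve in exactly two points, both crossings. Such curves satisfy (PS1)--(PS3).

Let $e=uv$ be the next edge, and write $X$, $F$, $C$ for $X_e$, $F_e$, $C_e$. If $\delta$ is an edge or an earlier curve, then an \emph{exit} of $\delta$ at a point $p\in C$ is a branch of $\delta$ that starts at $p$ and goes into $F$.

Draw an arc $\rho$ from $u$ to $v$, with its interior in $F$, alongside the path $C-e$. Take it so close to this path that it crosses once each exit at a point of $C\setminus e$, its interior has no other intersection with the edges and the earlier curves, and there is no vertex between it and the path. Set
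\[
\gamma_e=e\cup\rho .
\]
For every earlier curve $\delta$, and for every edge $\delta\ne e$, we have
\begin{equation}\label{eq:count}
|\delta\cap\gamma_e|=|\delta\cap e|+\bigl(\text{the number of exits of $\delta$ at points of $C\setminus e$}\bigr).
\end{equation}

\begin{claim}\label{cl:separator}
The curve $\gamma_e$ is a faithful separator for $e$.
\end{claim}

\begin{proof}
The left side of $\gamma_e$ consists of $X$ and a thin strip. By Lemma~\ref{lm:hull}\ref{it:spoke}, the vertices of $L_e$ are on the left of $\gamma_e$, those of $R_e$ are on the right, and only $u$ and $v$ are on $\gamma_e$.

Let $g\ne e$ be an edge. If both its ends are in $S_e$, then $g\subseteq X$. If both are in $R_e$, then $g\subseteq F$ by Lemma~\ref{lm:hull}\ref{it:outside}. In either case $g$ has no exit. Otherwise, $g\cap X$ contains exactly one end of $g$ and is connected by Lemma~\ref{lm:connected}, so $g$ has exactly one exit. If such a $g$ meets $e$, then the exit is at the common point: this is clear for a crossing, and it is Lemma~\ref{lm:hull}\ref{it:spoke} for a common end.

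In all cases, \eqref{eq:count} shows that $g$ meets $\gamma_e$ at most once. The common point, if there is one, is a crossing or an end of $e$.
\end{proof}

Now fix an earlier curve $\delta=\gamma_f$. The next claim is the only place where the order of the edges is used.

\begin{claim}\label{cl:count}
The curve $\delta$ meets $X\setminus e$.
\end{claim}

\begin{proof}
If not, then the connected set $X\setminus e$ lies in an open side $U$ of $\delta$, so $L_e\subseteq U$. Since $f\ne e$, one of $u,v$ is not on $\delta$. This vertex is in the closure of $X\setminus e$, so it is in $U$ as well. Thus $U$ contains more than $|L_e|$ vertices. But $\delta$ is faithful, so the number of vertices in $U$ is $|L_f|$ or $|R_f|$, and $|R_f|\le|L_f|\le|L_e|$.
\end{proof}

\begin{claim}\label{cl:exit}
The curve $\delta$ is not contained in $X$. If it meets $e$, then it has an exit at the common point.
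\end{claim}

\begin{proof}
Suppose $\delta\subseteq X$. Then one closed side $H$ of $\delta$ contains $F$, and hence $C$. By Lemmas~\ref{lm:hull}\ref{it:disc} and~\ref{lm:convexSide}, $H$ also contains $X$. So $H=\sphere$, which is absurd.

The second assertion is clear if $\delta$ crosses $e$. Suppose then that $\delta$ passes through $u$, say, and has no exit there. Near $u$, the face $F$ is a single sector, which misses $\delta$ and so lies in a closed side $H$ of $\delta$. This sector is bounded by initial segments of the two edges $uv$ and $uz$ of $C$ at $u$. Each of these edges either lies in $\delta$ or meets it only at $u$, so $v,z\in H$. By Lemma~\ref{lm:convexSide}, $\Delta_{uvz}\subseteq H$. Now \eqref{eq:corner} shows that $H$ contains a neighbourhood of $u$, although $u$ is on its boundary $\delta$.
\end{proof}

By Lemma~\ref{lm:connected} and Claims~\ref{cl:count} and~\ref{cl:exit}, $\delta\cap X$ is a connected, non-empty, proper subset of $\delta$. Hence $\delta$ has exactly two exits.

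If $\delta$ misses $e$, then $\rho$ crosses both exits. Otherwise, $\delta\cap e$ is a single point $p$, because $\delta$ is a separator. One exit is at $p$, by Claim~\ref{cl:exit}. The other is not, since $\delta\cap X\ne\{p\}$ by Claim~\ref{cl:count}, and so $\rho$ crosses it.

In both cases, \eqref{eq:count} gives $|\delta\cap\gamma_e|=2$, and at least one of the two points is a crossing. Two simple closed curves in the sphere cross an even number of times, so both points are crossings. This completes the construction, and with it the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both halves of the rule in Section~\ref{sec:intro} matter, even for the rectilinear drawing of $K_6$ on a convex hexagon $123456$. If the edges $13$ and $46$ are closed up along their smaller hulls, the triangles $123$ and $456$, then the two curves are disjoint. If larger hulls are used but $12$ is treated before $36$, then $\gamma_{12}$ runs around the outside of the hexagon and misses both the hull $3456$ and the curve that later follows it. In the prescribed order, $\gamma_{36}$ is drawn first, and the tighter curve $\gamma_{12}$ crosses it near $3$ and near $6$.

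The proof applies to any choice of triangles satisfying (H1) and (H2). As the curves are faithful, this choice can be read back from the arrangement.

The theorems of \cite{ars} on spirals and on transversals concern arbitrary arrangements, and spirals are also used there to analyze the non-extendible drawings of $K_9$ and $K_{10}$. We have not reproved those results; our point is that Theorem~\ref{th:main} does not depend on them.

\begin{thebibliography}{9}

\bibitem{ahpsv}
O.~Aichholzer, T.~Hackl, A.~Pilz, G.~Salazar, and B.~Vogtenhuber,
Deciding monotonicity of good drawings of the complete graph,
Proc.\ XVI Spanish Meeting on Computational Geometry, 2015. See also arXiv:2607.06240.

\bibitem{aov}
O.~Aichholzer, J.~Orthaber, and B.~Vogtenhuber,
Separable drawings: extendability and crossing-free Hamiltonian cycles,
J.\ Graph Algorithms Appl.\ 29, no.~3, 79--109. arXiv:2410.09922.

\bibitem{amrs}
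A.~Arroyo, D.~McQuillan, R.~B.~Richter, and G.~Salazar,
Levi's Lemma, pseudolinear drawings of $K_n$, and empty triangles,
J.\ Graph Theory 87 (2018), 443--459. arXiv:1511.06808.

\bibitem{convex}
A.~Arroyo, D.~McQuillan, R.~B.~Richter, and G.~Salazar,
Convex drawings of the complete graph: topology meets geometry,
Ars Math.\ Contemp.\ 22 (2022). arXiv:1712.06380.

\bibitem{ars}
A.~Arroyo, R.~B.~Richter, and M.~Sunohara,
Extending drawings of complete graphs into arrangements of pseudocircles,
SIAM J.\ Discrete Math.\ 35 (2021), 1050--1076. arXiv:2001.06053.

\bibitem{openai}
OpenAI, The crossing number of complete graphs, preprint, 2026. \texttt{github.com/openai/math}.

\bibitem{salazar}
G.~Salazar,
The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems,
arXiv:2611.03515, 2026.

\bibitem{schaefer}
M.~Schaefer,
Taking a detour; or, Gioan's theorem, and pseudolinear drawings of complete graphs,
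Discrete Comput.\ Geom.\ 66 (2021), 12--31.

\bibitem{sweeping}
J.~Snoeyink and J.~Hershberger,
Sweeping arrangements of curves,
Proc.\ Fifth Annual Symposium on Computational Geometry, ACM, 1989, 354--363.

\end{thebibliography}

\end{document}
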